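\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\MFI}{\textsc{Minimum Fill-In}}
\DeclareMathOperator{\mfi}{mfi}

\begin{document}

\title{Minimum Fill-In Is NP-Complete on Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum fill-in problem asks for the least number of edges whose addition makes a graph chordal. Equivalently, it asks for a pivot order that gives a symmetric matrix the sparsest Cholesky factor. Yannakakis proved the problem \NP-complete in 1981, but his reduction and the later ones need vertices of unbounded degree. This has left open the case of matrices with a constant number of nonzero entries per row. We show that the problem is \NP-complete on 3-connected cubic graphs, which settles its complexity for every bound on the maximum degree. It is also \NP-complete on subcubic induced subgraphs of the three-dimensional grid. The proof repeatedly replaces cliques by cliques of half the size, in such a way that the optimum changes by an exactly known amount.
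\end{abstract}

\section{Introduction}

\paragraph*{Motivation.}

When Gaussian elimination is applied to a sparse symmetric positive definite matrix, some zero entries become nonzero. The number of these entries depends heavily on the pivot order, and choosing this order is the first step of a sparse direct solver. Rose~\cite{rose} expressed the choice in terms of the graph whose edges are the off-diagonal nonzero entries. Each pivot order completes this graph to a chordal graph, and a best order corresponds to a chordal completion with as few edges as possible. This leads to the following decision problem.

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\MFI}\\[2pt]
Instance: & A graph $G$ and an integer $b$.\\
Task: & Decide whether $G$ can be made chordal by adding at most $b$ edges.
\end{tabular}}
\end{center}

Many matrices from applications have a constant number of nonzero entries in each row. Finite difference matrices are the standard example. Their graphs have bounded degree, so it is natural to ask whether the problem is hard under this restriction.

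\paragraph*{Related work.}

The complexity of \MFI\ was one of the open problems listed by Garey and Johnson~\cite{gj}. Yannakakis~\cite{yannakakis} proved \NP-completeness in 1981, using graphs that consist of two large cliques. Bliznets et al.~\cite{bliznets} obtained lower bounds on the running time. Cao and Sandeep~\cite{cao} strengthened these bounds and excluded a polynomial time approximation scheme unless $\mathsf{P}=\NP$. They point out that their reductions, like all earlier ones, produce very dense graphs and do not apply to sparse graphs. Subdividing edges carries the hardness over to 2-degenerate graphs (cf.~\cite{fpv}), but it does not lower the maximum degree.

On the algorithmic side, bounded degree has long been treated as a case of its own. For such graphs, Agrawal, Klein and Ravi~\cite{akr} approximate the total size of a chordal completion within a polylogarithmic factor. Natanzon, Shamir and Sharan~\cite{nss} do the same for the number of added edges. To our knowledge, \NP-hardness has not been shown for any fixed degree bound.

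The closest earlier results concern treewidth, where one minimizes the largest clique of the completion. This problem is \NP-complete on co-bipartite graphs~\cite{acp}. Bodlaender and Thilikos~\cite{bt} proved hardness for maximum degree nine in 1997. Bodlaender et al.~\cite{cubic} recently extended this to cubic graphs and to induced subgraphs of the three-dimensional grid. These proofs replace large cliques by grids or walls. Since treewidth is a maximum, it is enough that the inserted pieces are not too wide. Fill-in is a sum, so the cost of every inserted piece enters the optimum, and this cost may depend on how the rest of the graph is completed.

\paragraph*{Our contribution.}

We prove that \MFI\ is \NP-complete on 3-connected cubic graphs. The proof has two parts. We first show hardness for highly connected line graphs of multigraphs, in which every vertex lies in three prescribed large cliques. We then give a transformation that halves the size of these cliques, keeps every vertex in three of them, and changes the optimum by an explicit amount. It multiplies the number of cliques by at most 26. After logarithmically many repetitions every prescribed clique is a single edge, and the graph is cubic. Table~\ref{tab:results} compares our results with those known for treewidth.

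\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\toprule
Graph class & \textsc{Treewidth} & \MFI\\
\midrule
Co-bipartite & NPC~\cite{acp} & NPC~\cite{yannakakis}\\
Maximum degree 9 & NPC~\cite{bt} & \textbf{NPC}\\
Cubic & NPC~\cite{cubic} & \textbf{NPC}\\
Subcubic induced subgraphs of the 3D grid & NPC~\cite{cubic} & \textbf{NPC}\\
Maximum degree 2 & linear & linear\\
\bottomrule
\end{tabular}
\caption{Complexity of the two triangulation problems. Bold entries are proved here.}\label{tab:results}
\end{table}

Section~\ref{sec:prelim} contains the definitions and two facts about edge contractions. We treat line graphs in Section~\ref{sec:line}, cubic graphs in Section~\ref{sec:cubic} and subgraphs of grids in Section~\ref{sec:grid}. The last section lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation}

Graphs are finite, undirected and simple. Multigraphs may have parallel edges but no loops. We write $[n]=\{1,\dots,n\}$. A graph is \emph{cubic} if all degrees equal three and \emph{subcubic} if all degrees are at most three. It is \emph{$k$-connected} if it has more than $k$ vertices and stays connected whenever fewer than $k$ vertices are deleted. The \emph{line graph} of a multigraph $M$ has one vertex for each edge of $M$, and two vertices are adjacent if the edges share an end. For an edge $xy$ of $G$, the graph $G/xy$ is obtained by deleting $y$ and making $x$ adjacent to all other former neighbors of $y$.

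A graph is \emph{chordal} if every cycle of length at least four has a chord. A \emph{triangulation} of $G$ is a chordal graph on $V(G)$ that contains all edges of $G$. Let $\tau(G)$ be the least number of edges of a triangulation of $G$. The \emph{minimum fill-in} of $G$ is $\mfi(G)=\tau(G)-|E(G)|$, so we may work with $\tau$ throughout. Chordality can be tested in polynomial time, and hence \MFI\ belongs to \NP.

The chordal graphs are exactly the intersection graphs of subtrees of a tree~\cite{gavril}, and pairwise intersecting subtrees have a common node. A chordal graph stays chordal if an edge is contracted, or if a new vertex is added whose neighborhood is a clique.

We use Menger's theorem in the following form. Let $x$ be a vertex and let $Q$ be a set of vertices with $x\notin Q$. Then either there are $|Q|$ paths from $x$ to $Q$ that pairwise share only $x$, or some set $Z$ with $x\notin Z$ and $|Z|<|Q|$ meets every path from $x$ to $Q$.

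\subsection{Edge Contractions}

The following two facts are elementary, and we include their proofs for completeness.

\begin{lemma}\label{lem:contract}
Let $xy$ be an edge of $G$. If $G$ has $d$ internally disjoint paths between $x$ and $y$, one of which is the edge $xy$, then $\tau(G)\ge\tau(G/xy)+d$.
\end{lemma}

\begin{proof}
Let $H$ be a triangulation of $G$ with $\tau(G)$ edges. Each of the $d-1$ longer paths forms a cycle together with $xy$. In the subgraph of $H$ induced by such a cycle, a shortest cycle through $xy$ has no chord and is therefore a triangle. Thus, $x$ and $y$ have at least $d-1$ common neighbors in $H$. It follows that $H/xy$ is a triangulation of $G/xy$ with at most $\tau(G)-d$ edges.
\end{proof}

\begin{lemma}\label{lem:split}
Let $xy$ be an edge of $G$ whose ends both have degree at least $k$. If $G/xy$ is $k$-connected, then so is $G$.
\end{lemma}

\begin{proof}
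Let $Z\subseteq V(G)$ with $|Z|<k$. If $x,y\notin Z$, then $(G-Z)/xy=(G/xy)-Z$ is connected, and so is $G-Z$. Otherwise, $G-(Z\cup\{x,y\})$ arises from $G/xy$ by deleting at most $|Z|$ vertices and is connected. If one of $x$ and $y$ is not in $Z$, then it has a neighbor in this connected graph, because its degree exceeds $|Z|$.
\end{proof}

\subsection{Clique Systems}

A \emph{clique cover} of $G$ is a family $\mathcal K$ of cliques such that both ends of each edge lie in a common member. Members need not be maximal cliques, and different members may be equal as sets. The next definition links the two parts of our proof.

\begin{definition}
Let $k\ge2$ be even. A \emph{$k$-system} is a pair $(G,\mathcal K)$, where $G$ is a $k$-connected graph and $\mathcal K$ is a clique cover of $G$ such that
\begin{enumerate}
\item every member has size $k$ or $k/2$,
\item every vertex lies in exactly three members, and
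\item every vertex lies in at most one member of size $k/2$.
\end{enumerate}
\end{definition}

\section{NP-Completeness for Line Graphs of Multigraphs}\label{sec:line}

\begin{theorem}\label{thm:line}
\MFI\ is \NP-complete on line graphs of multigraphs. This holds even if the input graph is given as part of an $N$-system, where $N\ge4$ is a power of two that is part of the input.
\end{theorem}

We reduce from the hierarchical clustering problem of Dasgupta~\cite{dasgupta}. Let $F$ be a graph on $[h]$, where $h\ge2$, and let $R$ be a rooted binary tree with leaf set $[h]$. For an edge $e=ij$ of $F$, let $s_R(e)$ be the number of leaves below the lowest common ancestor of $i$ and $j$. Define
\[
\delta(F)=\min_R\sum_{e\in E(F)}s_R(e).
\]
Dasgupta proved hardness for weighted graphs. The unweighted version is due to H{\o}gemo, Paul and Telle.

\begin{lemma}[\cite{hpt}]\label{lem:dasgupta}
Given a graph $F$ and an integer $c$, it is \NP-complete to decide whether $\delta(F)\le c$.
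\end{lemma}

Let $(F,c)$ be an instance of this problem. Put $m=|E(F)|$ and $n=2h^4$, so that $n$ is even and $n\ge32$. For $i\in[h]$ let $d_i$ be the degree of $i$ in $F$, and put $d_i=0$ for $h<i\le n$. Fix a perfect matching $P$ on $[n]$. Let $N$ be the power of two with $n^9\le N<2n^9$, and define integers $W$ and $\rho$ by
\[
N+2mn^3=(n-1)W+\rho,\qquad 0\le\rho<n-1 .
\]
For every two-element subset $e=ij$ of $[n]$, called a \emph{pair}, we set
\[
\varepsilon_e=n^3\bigl((n-2)\chi_F(e)-d_i-d_j\bigr)+\rho\,\chi_P(e),
\qquad w_e=W+\varepsilon_e .
\]
Here $\chi_F$ and $\chi_P$ are the indicator functions of $E(F)$ and $P$. Since $d_i+d_j\le 2h\le n$, we have
\begin{equation}\label{eq:sizes}
|\varepsilon_e|\le2n^4,\qquad W\ge n^8,\qquad \tfrac34W\le w_e\le\tfrac54W .
\end{equation}
Let $M$ be the multigraph on $[n]$ with $w_e$ parallel edges for each pair $e$, and let $L$ be its line graph. Both can be constructed in polynomial time. The term with $\chi_F$ encodes the instance. The other terms make $M$ regular of degree $N$ and highly connected.

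\begin{lemma}\label{lem:system}
One can compute in polynomial time a clique cover $\mathcal K$ such that $(L,\mathcal K)$ is an $N$-system.
\end{lemma}

\begin{proof}
The degree of a node $i$ in $M$ is
\[
(n-1)W+n^3\bigl((n-2)d_i-(n-1)d_i-(2m-d_i)\bigr)+\rho=(n-1)W-2mn^3+\rho=N .
\]
By~\eqref{eq:sizes}, a cut of $M$ with at least two nodes on each side has at least
\[
2(n-2)\cdot\tfrac34W\ \ge\ (n-1)\cdot\tfrac54W\ \ge\ N
\]
edges. Hence $M$ stays connected when fewer than $N$ edges are deleted. The line graph of a connected multigraph is connected, and $L$ has $nN/2>N$ vertices. Therefore, $L$ is $N$-connected.

As $N$ is even, we can orient $M$ along an Euler tour. For each node $i$, let $\mathcal K$ contain the set of the $N$ edges incident with $i$ and the set of the $N/2$ edges leaving $i$. This is a clique cover of $L$. Every vertex of $L$ lies in two members of size $N$ and in one member of size $N/2$.
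\end{proof}

To determine $\tau(L)$, we consider \emph{layouts}. These are unrooted trees with leaf set $[n]$ in which every inner node has degree three. In a layout $T$, each pair $e=ij$ defines the path between the leaves $i$ and $j$. We write $e\parallel e'$ if the paths of $e$ and $e'$ have no common node. For a vector $z$ indexed by the pairs, let
\[
q_T(z)=\sum_{\{e,e'\}:\ e\parallel e'}z_ez_{e'} .
\]
The next lemma rests on the normal form for tree decompositions of line graphs that Harvey and Wood~\cite{hw} use for treewidth.

\begin{lemma}\label{lem:layout}
We have $\tau(L)=\binom{nN/2}{2}-\max_Tq_T(w)$, where $T$ ranges over all layouts.
\end{lemma}

\begin{proof}
Given a layout $T$, assign to every edge of $M$ the path between its ends. The intersection graph of these paths is a triangulation of $L$ with exactly $q_T(w)$ non-edges.

Conversely, represent a triangulation $H$ of $L$ by subtrees of a tree. For each $i\in[n]$, the edges of $M$ at $i$ form a clique of $H$, so their subtrees have a common node. Attach a new leaf $i$ to this node and add it to these subtrees. This creates no new intersecting pair of subtrees. The subtree of an edge with ends $i$ and $j$ now contains the path between the leaves $i$ and $j$, and we shrink it to that path. Finally, delete all nodes that lie on none of these paths, suppress the nodes of degree two, and split nodes of degree larger than three until a layout $T$ remains. Disjoint subtrees stay disjoint in each step. Thus, $H$ has at most $q_T(w)$ non-edges.
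\end{proof}

Let $f_T(e)$ be the number of pairs $e'$ with $e\parallel e'$. Then $\binom n2-f_T(e)$ counts the pairs whose path meets the path of $e$. Put
\[
\gamma_T=\sum_{e\in E(F)}\left(\binom n2-f_T(e)\right).
\]

\begin{lemma}\label{lem:gamma}
We have $\delta(F)\le c$ if and only if some layout $T$ satisfies $\gamma_T\le nc$.
\end{lemma}

\begin{proof}
Let $R$ be a tree that attains $\delta(F)$. Join its root by an edge to the root of any rooted binary tree with leaf set $[n]\setminus[h]$. This gives a layout $T$. For $e\in E(F)$, a path that meets the path of $e$ has an end among the $s_R(e)$ leaves below the lowest common ancestor of the ends of $e$. There are at most $n\,s_R(e)$ such pairs. Hence $\gamma_T\le n\delta(F)$, which proves one direction.

For the other direction, let $T$ be any layout. It has an inner node whose three branches contain at most $n/2$ leaves each. The edge $g$ leading to the largest branch has between $n/3$ and $2n/3$ leaves on each side. We root $T$ at the midpoint of $g$, and we let $R$ be the rooted binary tree induced by the leaves in $[h]$.

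Let $e\in E(F)$, and put $s=s_R(e)$, so that $s\le h\le n/3$. If the path of $e$ contains $g$, let $t$ be the number of leaves on one side of $g$. Otherwise, let $t$ be the number of leaves of $T$ below the lowest common ancestor of the ends of $e$. In both cases $s\le t\le2n/3\le n-s$. Moreover, every path from one of these $t$ leaves to one of the other $n-t$ leaves meets the path of $e$. Consequently,
\[
\binom n2-f_T(e)\ \ge\ t(n-t)\ \ge\ s(n-s)\ \ge\ (n-h)s .
\]
We sum over $E(F)$ and use $h\delta(F)\le h^2\binom h2<n$. This gives $\gamma_T\ge(n-h)\delta(F)>n(\delta(F)-1)$. Hence $\gamma_T\le nc$ implies $\delta(F)\le c$.
\end{proof}

It remains to show that $q_T(w)$ is determined by $\gamma_T$ up to a small error. Define the integers
\[
A=W^2\binom n4+Wn^3m\left((n-2)\binom n2-2\binom{n-1}3\right),
\qquad B=Wn^3(n-2).
\]

\begin{lemma}\label{lem:error}
Every layout $T$ satisfies $\bigl|q_T(w)-(A-B\gamma_T)\bigr|<B/2$.
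\end{lemma}

\begin{proof}
Any four leaves of $T$ can be split in exactly one way into two pairs with disjoint paths. Therefore, the sum that defines $q_T$ has $\binom n4$ terms, and
\[
q_T(w)=W^2\binom n4+W\sum_e\varepsilon_ef_T(e)+q_T(\varepsilon).
\]
For the same reason, $\sum_{e\ni i}f_T(e)=\binom{n-1}3$ for every leaf $i$. This implies
\[
\sum_{e=ij}(d_i+d_j)f_T(e)=2m\binom{n-1}3 .
\]
We also have $\sum_{e\in E(F)}f_T(e)=m\binom n2-\gamma_T$. Substituting the definition of $\varepsilon$ yields
\[
q_T(w)=A-B\gamma_T+W\rho\sum_{e\in P}f_T(e)+q_T(\varepsilon).
\]
The third term lies between $0$ and $W\cdot n\cdot\frac n2\cdot\frac{n^2}2=Wn^4/4$. By~\eqref{eq:sizes}, the absolute value of the fourth term is at most $\binom n4\cdot4n^8\le Wn^4/6$. The error is thus at most $\frac5{12}Wn^4$. As $n\ge32$, we have $B/2\ge\frac{15}{32}Wn^4>\frac5{12}Wn^4$.
\end{proof}

Since $\gamma_T$ is an integer, Lemma~\ref{lem:error} shows that $\gamma_T\le nc$ is equivalent to $q_T(w)\ge A-Bnc-B/2$. With Lemmas~\ref{lem:layout} and~\ref{lem:gamma} we obtain
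\[
\delta(F)\le c\quad\Longleftrightarrow\quad \tau(L)\le\binom{nN/2}2-A+Bnc+\frac B2 .
\]
Together with Lemmas~\ref{lem:dasgupta} and~\ref{lem:system}, this proves Theorem~\ref{thm:line}.

\section{NP-Completeness for Cubic Graphs}\label{sec:cubic}

\begin{theorem}\label{thm:cubic}
\MFI\ is \NP-complete on 3-connected cubic graphs.
\end{theorem}

We transform the systems of Theorem~\ref{thm:line} into cubic graphs by repeated use of one operation.

\begin{definition}
Let $K$ be a clique of $G$ and let $X$ be a nonempty proper subset of $K$. To \emph{pull $X$ out of $K$}, add a set $Y$ of $|X|$ new vertices, make $K\cup Y$ a clique, and then delete some of the edges between $X$ and $K\setminus X$. The pull is \emph{admissible} if $G$ is $|K|$-connected and, in the resulting graph, every vertex of $X$ has at least $|K|-|X|$ neighbors outside $X\cup Y$.
\end{definition}

For $|X|=1$, a pull reverses the elimination of an almost simplicial vertex. Such eliminations are a known preprocessing rule for treewidth~\cite{bkeg}, and related safe rules for fill-in are given in~\cite{bhv,gc}. We need to pull large sets, because the vertices of $X$ must keep many neighbors for the later pulls.

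\begin{lemma}\label{lem:pull}
Let $G'$ arise from $G$ by an admissible pull with $|K|=k$ and $|X|=a$. Then $G'$ is $k$-connected and
\[
\tau(G')=\tau(G)+ak+\binom a2 .
\]
\end{lemma}

\begin{proof}
Let $X=\{x_1,\dots,x_a\}$, $Y=\{y_1,\dots,y_a\}$ and $Q=K\setminus X$. For the upper bound, take an optimal triangulation of $G$. For $i=1,\dots,a$, add $y_i$ and join it to the clique $K\cup\{y_1,\dots,y_{i-1}\}$. The result is a triangulation of $G'$, and we have added $\sum_{i=1}^a(k+i-1)=ak+\binom a2$ edges.

For the lower bound, fix $x\in X$ and let $D_x$ be the subgraph of $G'$ induced by $(V(G)\setminus X)\cup\{x\}$. We claim that $D_x$ has $|Q|$ paths from $x$ to $Q$ that pairwise share only $x$. Otherwise, Menger's theorem gives a set $Z\subseteq V(G)\setminus X$ with $|Z|<|Q|$ such that the component $C$ of $x$ in $D_x-Z$ avoids $Q$. By admissibility, $x$ has at least $|Q|$ neighbors in $D_x$, so $C$ contains a vertex other than $x$. Every deleted edge has an end in $X$, and thus $D_x-x=G-X$. It follows that $X\cup Z$ separates the nonempty sets $C\setminus\{x\}$ and $Q\setminus Z$ in $G$. As $|X\cup Z|<k$, this contradicts the $k$-connectivity of $G$ and proves the claim.

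Now put $G_a=G'$ and $G_{i-1}=G_i/x_iy_i$ for $i=a,\dots,1$. The contraction of $x_iy_i$ removes $y_i$ and restores the deleted edges at $x_i$, so $G_0=G$. In $G_i$, the vertices $x_i$ and $y_i$ are joined by the following internally disjoint paths:
\begin{itemize}
\item the edge $x_iy_i$,
\item $a-1$ paths of length two through the other vertices of $X$,
\item $i-1$ paths of length two through $y_1,\dots,y_{i-1}$,
\item the $k-a$ paths in $D_{x_i}$ given by the claim, each extended by an edge from $Q$ to $y_i$.
\end{itemize}
These are $k+i-1$ paths. Lemma~\ref{lem:contract} gives $\tau(G_i)\ge\tau(G_{i-1})+k+i-1$, and summing over $i$ yields the lower bound. The same paths show that $x_i$ and $y_i$ have degree at least $k$ in $G_i$. By Lemma~\ref{lem:split} and induction on $i$, every $G_i$ is $k$-connected.
\end{proof}

We combine pulls into two gadgets, shown in Figure~\ref{fig:gadgets}. Let $\mathcal K$ be a clique cover of $G$ in which every vertex lies in exactly three members, and let $K$ be a member of size $3a$ or $4a$. We partition $K$ into \emph{blocks} $X_i$ of size $a$, and for each of them we create a block $Y_i$ of $a$ new vertices. Unions of blocks are written by juxtaposition.

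\begin{itemize}
\item The \emph{3-gadget} replaces the member $K=X_1X_2X_3$ by the six members
\[
X_1Y_1,\quad X_2Y_2,\quad X_3Y_3,\quad Y_1Y_2,\quad Y_1Y_3,\quad Y_2Y_3 .
\]
\item The \emph{4-gadget} replaces the member $K=X_0X_1X_2X_3$ by the six members
\[
X_0Y_0,\quad X_1Y_0Y_1,\quad X_2Y_1Y_2,\quad X_3Y_2Y_3,\quad Y_0Y_2Y_3,\quad Y_1Y_3 .
\]
\end{itemize}

In the new graph, two vertices are adjacent exactly if they lie in a common member of the new family. In particular, an edge between different blocks of $K$ survives only if another member covers it. In both lists, each $X_i$ occurs once and each $Y_i$ occurs three times. Hence every vertex still lies in exactly three members. Note also that the new vertices of a gadget form a clique.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[old/.style={circle,draw,inner sep=1.5pt},
new/.style={circle,draw,fill=black!12,inner sep=1.5pt}]
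\begin{scope}[yshift=0.6cm]
\foreach \i/\ang in {1/90,2/210,3/330}{
 \node[new] (y\i) at (\ang:0.8) {$Y_{\i}$};
 \node[old] (x\i) at (\ang:2) {$X_{\i}$};
 \draw (x\i)--(y\i);}
\draw (y1)--(y2)--(y3)--(y1);
\end{scope}
\begin{scope}[xshift=5.5cm]
\node[new] (b0) at (0,0) {$Y_0$};
\node[new] (b1) at (0,1.5) {$Y_1$};
\node[new] (b2) at (1.5,1.5) {$Y_2$};
\node[new] (b3) at (1.5,0) {$Y_3$};
\node[old] (a0) at (0.75,-1) {$X_0$};
\node[old] (a1) at (-1.2,0.75) {$X_1$};
\node[old] (a2) at (0.75,2.6) {$X_2$};
\node[old] (a3) at (2.7,0.75) {$X_3$};
\draw (b0)--(b1)--(b2)--(b3)--(b0)--(b2) (b1)--(b3);
\draw (a0)--(b0)--(a1)--(b1)--(a2)--(b2)--(a3)--(b3);
\end{scope}
\end{tikzpicture}
\caption{The 3-gadget (left) and the 4-gadget (right). Each circle is a clique of size $a$, and a line stands for all edges between two blocks. New blocks are shaded.}\label{fig:gadgets}
\end{figure}

For $x\in K$, let $S$ and $S'$ be the two members other than $K$ that contain $x$. We call $|S\cup S'|$ the \emph{support} of $x$ with respect to $K$.

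\begin{lemma}\label{lem:gadget}
Suppose that $G$ is $|K|$-connected and that every vertex of $K$ has support at least $3a$. For the 4-gadget, suppose in addition that every vertex of $X_0$ has support at least $4a$. Then the graph $G'$ produced by the gadget arises from $G$ by a sequence of admissible pulls, one for each block of $K$. Each of them pulls $a$ vertices out of a clique of size $|K|$.
\end{lemma}

\begin{proof}
In increasing order of $i$, pull $X_i$ out of
\[
K_i=\bigcup_{j<i}Y_j\cup\bigcup_{j\ge i}X_j ,
\]
using $Y_i$ as the set of new vertices. Delete exactly those edges between $X_i$ and $K_i\setminus X_i$ that are not in $G'$. The first of the sets $K_i$ is $K$. Each further one is a clique when it is needed, since $K_{i+1}=(K_i\setminus X_i)\cup Y_i$.

After these pulls, the new vertices form a clique, each $X_iY_i$ is a clique, and $X_i$ has no neighbor in $Y_j$ for $j>i$. All of this holds in $G'$ as well. The edges from $X_i$ to $Y_j$ with $j<i$ and to $X_j$ with $j>i$ were kept precisely if they belong to $G'$. No other adjacency has changed, so the result is $G'$.

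We check admissibility. The connectivity condition holds for the first pull by assumption, and Lemma~\ref{lem:pull} passes it from each admissible pull to the next. A vertex $x\in X_i$ stays adjacent to all vertices of $(S\cup S')\setminus X_i$, and none of these is new in this gadget. For the 3-gadget, this gives the required $2a$ neighbors. For the 4-gadget, it gives the required $3a$ neighbors if $i=0$. If $i\ge1$, it gives $2a$ neighbors, and $Y_{i-1}$ supplies $a$ more.
\end{proof}

The next lemma shows that the gadgets can be applied to all large members of a system, one after the other.

\begin{lemma}\label{lem:halve}
Let $(G,\mathcal K)$ be a $4a$-system with $p$ members of size $4a$. One can compute in polynomial time a $2a$-system $(G',\mathcal K')$ such that $G'$ is $3a$-connected, $|\mathcal K'|\le26|\mathcal K|$, and
\[
\tau(G')=\tau(G)+(60a^2-8a)\,p .
\]
\end{lemma}

\begin{proof}
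Every vertex lies in three members, so any $j$ members of size $4a$ contain at least $4aj/3\ge aj$ vertices in total. We apply Hall's theorem to $a$ copies of each such member. This gives pairwise disjoint sets $X_0(K)\subseteq K$ of size $a$, one for each member $K$ of size $4a$. They can be found by bipartite matching. We now proceed in two rounds.

\emph{First round.} Apply the 4-gadget to the members $K$ of size $4a$ in any order, with $X_0=X_0(K)$ and the other blocks chosen arbitrarily. We verify the support conditions at the moment when $K$ is replaced. Let $x\in K$, and let $S$ and $S'$ be the other two members that currently contain $x$. Both have size at least $2a$. If one of them has size $4a$, then the support of $x$ is at least $4a$.

Otherwise, recall that $x$ lies in at most one original member of size $2a$. Hence one of the two, say $S$, belongs to the gadget of an earlier member $K'$. The new vertices of that gadget do not lie in $S'$, because $S'$ is an original member or belongs to a different gadget. The set $S$ contains at least $a$ of these vertices, so $|S\cup S'|\ge3a$. If $x\in X_0(K)$, then $x\notin X_0(K')$. In this case $S$ contains $2a$ of them, and $|S\cup S'|\ge4a$.

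By Lemmas~\ref{lem:pull} and~\ref{lem:gadget}, the first round consists of $4p$ admissible pulls and keeps the graph $4a$-connected. Afterwards, all members have size $2a$ or $3a$, and exactly $4p$ have size $3a$. Moreover,
\begin{equation}\label{eq:union}
\text{any two members with a common vertex have a union of size at least }3a .
\end{equation}
This is clear unless both have size $2a$. A new vertex lies in at most one member of size $2a$, namely $X_0Y_0$ or $Y_1Y_3$ of its gadget. If an original vertex lies in two such members, then one is original and the other has the form $X_0Y_0$, since the sets $X_0(K)$ are disjoint. Their union contains $2a$ original vertices and the $a$ vertices of $Y_0$. This proves~\eqref{eq:union}.

\emph{Second round.} Apply the 3-gadget to the members $K$ of size $3a$ in any order, with arbitrary blocks. Again let $x\in K$, and let $S$ and $S'$ be the other two members that contain $x$ when $K$ is replaced. If both were present at the end of the first round, then $|S\cup S'|\ge3a$ by~\eqref{eq:union}. Otherwise, one of them belongs to an earlier 3-gadget and contains $a$ of its new vertices. As before, these do not lie in the other member, and again $|S\cup S'|\ge3a$.

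Hence the second round consists of $12p$ admissible pulls and keeps the graph $3a$-connected. Afterwards, all members have size $2a$, so the result is a $2a$-system. Each original member of size $4a$ has been replaced by $2+4\cdot6=26$ members. By Lemma~\ref{lem:pull}, the value of $\tau$ has grown by
\[
4p\left(4a^2+\binom a2\right)+12p\left(3a^2+\binom a2\right)=(60a^2-8a)\,p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $(G,\mathcal K)$ be an $N$-system with $N=2^t\ge4$. We apply Lemma~\ref{lem:halve} successively with $a=N/4,N/8,\dots,1$. Every system in this sequence has at most $26^{t-1}|\mathcal K|\le N^5|\mathcal K|$ members, each of size at most $N$. Since $N<|V(G)|$, the whole computation takes polynomial time.

The last graph $G^*$ is 3-connected, so its degrees are at least three. The edges at each vertex are covered by three members of size two, so its degrees are at most three. Thus, $G^*$ is cubic. Adding up the differences from Lemma~\ref{lem:halve} gives the number $\tau(G^*)-\tau(G)$, and hence also $\Delta=\mfi(G^*)-\mfi(G)$. We have $\mfi(G)\le b$ if and only if $\mfi(G^*)\le b+\Delta$. The claim now follows from Theorem~\ref{thm:line}.
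\end{proof}

A graph of maximum degree two is a disjoint union of paths and cycles, and a cycle of length $\ell$ has minimum fill-in $\ell-3$. The degree bound in Theorem~\ref{thm:cubic} is therefore best possible unless $\mathsf P=\NP$.

\begin{corollary}
On graphs of maximum degree at most $d$, \MFI\ can be solved in linear time if $d\le2$ and is \NP-complete for every fixed $d\ge3$.
\end{corollary}

\section{NP-Completeness for Subgraphs of Grids}\label{sec:grid}

The \emph{three-dimensional grid} has vertex set $\mathbb Z^3$, and two points are adjacent if their Euclidean distance is one. Its finite induced subgraphs are the graphs of the seven-point finite difference matrices on arbitrary sets of grid points.

\begin{theorem}\label{thm:grid}
\MFI\ is \NP-complete on subcubic induced subgraphs of the three-dimensional grid, even if the vertices are given as points of $\mathbb Z^2\times\{0,1,2\}$.
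\end{theorem}

As in the case of treewidth~\cite{cubic}, we embed a subdivision of a cubic graph. The effect of a subdivision on the fill-in is a special case of Lemma~\ref{lem:pull}.

\begin{lemma}\label{lem:subdivide}
Let $G'$ be a subdivision of a 2-connected graph $G$. Then $\mfi(G')=\mfi(G)+|V(G')|-|V(G)|$.
\end{lemma}

\begin{proof}
Subdividing an edge $uv$ once amounts to pulling $\{u\}$ out of $\{u,v\}$ and deleting $uv$. This pull is admissible, as $u$ has a neighbor other than $v$. By Lemma~\ref{lem:pull}, the graph stays 2-connected and $\tau$ grows by two. The number of edges grows by one, so the minimum fill-in grows by one. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:embed}
Given a cubic graph $G$, one can compute in polynomial time a subset of $\mathbb Z^2\times\{0,1,2\}$ that induces a subdivision of $G$.
\end{lemma}

\begin{proof}
Number the vertices $v_1,v_2,\dots$ and the edges $e_1,e_2,\dots$ of $G$. For each $v_i$, take the points $(x,0,0)$ with $6i-2\le x\le6i+2$, and assign the columns $6i-2$, $6i$ and $6i+2$ to the three edges at $v_i$. In this way every edge $e_j$ receives two columns $\alpha<\beta$. For $e_j$, take the points
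\begin{align*}
&(\alpha,y,0)\text{ and }(\beta,y,0)\quad\text{for }1\le y\le2j,\\
&(\alpha,2j,1)\text{ and }(\beta,2j,1),\\
&(x,2j,2)\quad\text{for }\alpha\le x\le\beta .
\end{align*}
All columns are even and distinct. Hence layer $0$ induces one subdivided claw for each $v_i$, with center $(6i,0,0)$, and there are no edges between these claws. Layer $2$ induces one path for each $e_j$, and these paths lie in distinct even rows. The points in layer $1$ are pairwise nonadjacent. Each of them joins the end of a leg of a claw to an end of the path for the corresponding edge. The chosen points therefore induce a subdivision of $G$.
\end{proof}

Theorem~\ref{thm:grid} is a consequence of Theorem~\ref{thm:cubic} and Lemmas~\ref{lem:subdivide} and~\ref{lem:embed}. If we instead replace each edge of a 3-connected cubic graph by a path of length $2g$, then Lemma~\ref{lem:subdivide} gives the following result.

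\begin{corollary}
For every fixed $g\ge3$, \MFI\ is \NP-complete on subcubic bipartite graphs of girth at least $g$.
\end{corollary}

\section{Conclusion}

Finding a pivot order with minimum fill-in is \NP-hard already for symmetric matrices with four nonzero entries per row, counting the diagonal. It is also \NP-hard for seven-point finite difference matrices on irregular subsets of a grid with three layers.

Every graph produced by our transformation contains the original line graph as a minor, and with it large cliques. The method thus says nothing about induced subgraphs of the two-dimensional grid. Is \MFI\ hard for these graphs, that is, for five-point finite difference matrices?

The size of our instances is a polynomial of very high degree. For this reason the reduction gives only weak lower bounds under the Exponential Time Hypothesis, and it does not exclude an approximation scheme. Does the problem admit a polynomial time approximation scheme on cubic graphs?

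Finally, one may wish to minimize the number of arithmetic operations of the factorization rather than its size. Lemma~\ref{lem:contract} only counts edges, and we do not know whether an admissible pull changes the optimal operation count by a fixed amount. Is this variant \NP-hard on cubic graphs as well?

\end{document}
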